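\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\UU}{\mathcal U}
\newcommand{\WW}{\mathcal W}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\drop}{drop}
\DeclareMathOperator{\rc}{cr}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\spe}{sp}

\begin{document}

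\title[Derangements and linearization coefficients]{Inhomogeneous derangements and linearization coefficients of arbitrary orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every sequence of monic orthogonal polynomials, the integral of a product of any number of its members is a generating function of inhomogeneous derangements. Each derangement carries a single monomial, which records its cycles and excedances. For the Al-Salam--Chihara polynomials, with all parameters free, we also give an interpretation in closed form. It reduces term by term to the known formulas for the Sheffer, $q$-Hermite, $q$-Charlier and $q$-Laguerre polynomials, and it solves a problem of Pan and Zeng. Finally, we disprove a conjecture of Drake on the associated Hermite polynomials and prove a corrected version.
\end{abstract}

\maketitle
\tableofcontents

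\section{Introduction}

Monic polynomials which are orthogonal with respect to a probability measure $\mu$ satisfy a recurrence
\begin{equation}\label{rec}
p_{n+1}(x)=(x-b_n)p_n(x)-\lambda_np_{n-1}(x),\qquad p_{-1}=0,\quad p_0=1.
\end{equation}
A theorem of Askey \cite{Ask} from 1970 shows that the linearization coefficients
\begin{equation}\label{int}
I(\n)=\int p_{n_1}(x)\cdots p_{n_m}(x)\,d\mu(x),\qquad \n=(n_1,\ldots,n_m),
\end{equation}
are nonnegative when $b_n$ and $\lambda_n$ increase with $n$. For several families it was later found what these integrals count. Take $m$ boxes of sizes $n_1,\ldots,n_m$, and let $\D(\n)$ be the set of permutations of their contents which send no element into its own box. Even and Gillis \cite{EG} showed that $I(\n)=|\D(\n)|$ for the simple Laguerre polynomials. The Hermite polynomials count the involutions in $\D(\n)$, see \cite{AGV,God}. The work of Askey and Ismail \cite{AI}, Foata and Zeilberger \cite{FZ} and Zeng \cite{Zen} led to the formula
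\begin{equation}\label{sheffer}
I(\n)=\sum_{\sigma\in\D(\n)}\beta^{\cyc(\sigma)}u^{\exc(\sigma)}v^{\drop(\sigma)}
\end{equation}
for $b_n=b_0+(u+v)n$ and $\lambda_n=uv\,n(n-1+\beta)$. It covers the Laguerre, Meixner and Meixner--Pollaczek polynomials.

In the $q$-analogues the power of $q$ counts crossings. This was proved for the $q$-Hermite polynomials by Ismail, Stanton and Viennot \cite{ISV}, and for the $q$-Charlier polynomials by Anshelevich \cite{Ans}, see also \cite{KimSZ}. For the $q$-Laguerre polynomials, where $b_n=y[n+1]_q+[n]_q$ and $\lambda_n=y[n]_q^2$, Kasraoui, Stanton and Zeng \cite{KSZ} obtained
\begin{equation}\label{ksz}
I(\n)=\sum_{\sigma\in\D(\n)}y^{\exc(\sigma)}q^{\rc(\sigma)},
\end{equation}
and Hwang, Kim, Oh and Yu \cite{HKOY} found a proof by a sign-reversing involution. Ismail, Kasraoui and Zeng \cite{IKZ} derived all these interpretations from one system of difference equations, which they solved separately for each family.

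The families just listed are special or limiting cases of the Al-Salam--Chihara polynomials, and two attempts to go beyond them ended in open questions. Pan and Zeng \cite{PZ} considered
\begin{equation}\label{pz}
b_n=y[n+\alpha+1]_q+[n]_q,\qquad \lambda_n=y[n]_q[n+\alpha]_q .
\end{equation}
They proved that $I(\n)\in\mathbb N[y,q]$ for $\alpha=0,1,2,\ldots$, and asked for an interpretation which unifies the case $q=1$, given by \eqref{sheffer}, with the case $\alpha=0$, given by \eqref{ksz}. Drake \cite{Dra} asked for an interpretation by matchings in the case of the associated Hermite polynomials, and conjectured one. For general $b_n$ and $\lambda_n$ the closest result known to us is due to de M\'edicis and Stanton \cite{MS}. It expresses the integral of three polynomials as a sum over Motzkin paths, weighted by products of differences of recurrence coefficients.

Our main result is that derangements serve for all orthogonal polynomials. Write, in any way,
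\begin{equation}\label{master}
b_n=b_0+\sum_{0\le i<n}(u_i+v_i),\qquad \lambda_n=\sum_{0\le i,j<n}w_{ij}.
\end{equation}
This is no restriction on \eqref{rec}. We attach to each $\sigma\in\D(\n)$ a monomial $\wt(\sigma)$ in the $u_i$, $v_i$, $w_{ij}$ such that
\[
I(\n)=\sum_{\sigma\in\D(\n)}\wt(\sigma).
\]
The monomial determines the numbers of cycles, excedances and drops of $\sigma$, and also the number of crossings if $\sigma$ is an involution. The idea is to turn the difference system of \cite{IKZ} into a bijection which does not depend on the family, and to cancel its negative terms by iterating that bijection.

The monomial $\wt(\sigma)$ is computed by an algorithm. For the two questions above we also give answers in closed form. In particular, for all Al-Salam--Chihara polynomials we express $I(\n)$ by a crossing number of derangements with marked cycles. The interpretations of \eqref{int} for the eight families treated in \cite[\S\S3--8]{IKZ} are special cases of this one formula, with their original statistics.

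Section~2 contains the difference equations and the combinatorial definitions. In Section~3 we prove the general result, Theorem~\ref{main}, and show that its weights have to depend on the boxes. Section~4 treats the Al-Salam--Chihara polynomials and the problem of Pan and Zeng, and Section~5 deals with Drake's conjecture. The product formula needed in Section~4 is proved in Section~6.

We write $[n]=[n]_q=(1-q^n)/(1-q)$, $[n]!=[1]\cdots[n]$ and $(c)_n=c(c+1)\cdots(c+n-1)$. The $q$-binomial coefficient $\qb nk$ is zero unless $0\le k\le n$.

\section{Difference equations and linearization coefficients}

\subsection{The difference system}
Let $b_n$ and $\lambda_n$ belong to a commutative ring, with $\lambda_0=0$, and define $p_n$ by \eqref{rec}. Let $\LL$ be the linear functional with $\LL(p_n)=\delta_{n,0}$, so that $\LL(p_rp_s)=\lambda_1\cdots\lambda_r\,\delta_{r,s}$. We put $I(\n)=\LL(p_{n_1}\cdots p_{n_m})$, which agrees with \eqref{int} when there is a measure.

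The next lemma is a two-variable form of \cite[Theorems 2.1 and 2.3]{IKZ}. Terms with an argument $-1$ are zero.

\begin{lem}\label{wave}
The products $F(r,s)=p_rp_s$ form the only family of polynomials such that $F(0,s)=p_s$ and, for all $r,s\ge0$,
\begin{equation}\label{eqwave}
F(r+1,s)+b_rF(r,s)+\lambda_rF(r-1,s)=F(r,s+1)+b_sF(r,s)+\lambda_sF(r,s-1).
\end{equation}
\end{lem}

\begin{proof}
For $F(r,s)=p_rp_s$ both sides equal $xp_rp_s$. Uniqueness follows by induction on $r$.
\end{proof}

Put $t=r+s$ and add the equations \eqref{eqwave} for the pairs $(a,t-a)$, $0\le a\le r$. The sum telescopes to
\begin{multline}\label{tele}
p_{r+1}p_s=p_{t+1}+\lambda_s\,p_rp_{s-1}+\sum_{a=0}^{r}(b_{t-a}-b_a)\,p_ap_{t-a}\\
+\sum_{a=0}^{r-1}(\lambda_{t-a}-\lambda_{a+1})\,p_ap_{t-a-1}.
\end{multline}
This is in essence the identity behind Askey's theorem \cite{Ask}.

We shall also multiply the factors one at a time. If $p_np_h=\sum_{h'}C(n,h;h')\,p_{h'}$, then
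\begin{equation}\label{chain}
I(\n)=\sum_{h_1,\ldots,h_{m-1}\ge0}\ \prod_{j=1}^mC(n_j,h_{j-1};h_j),\qquad h_0=h_m=0.
\end{equation}

\subsection{Combinatorial definitions}
Let $N=n_1+\cdots+n_m$. Cut $\{1,\ldots,N\}$ into consecutive intervals $S_1,\ldots,S_m$ of sizes $n_1,\ldots,n_m$, called \emph{boxes}. We use the terminology of \cite{IKZ}.
\begin{itemize}
\item $\D(\n)$ is the set of \emph{inhomogeneous derangements}, that is, of permutations $\sigma$ such that $i$ and $\sigma(i)$ never share a box.
\item $\PP(\n)$ is the set of \emph{inhomogeneous partitions}, that is, of set partitions without singletons whose blocks meet each box at most once.
\item $\K(\n)$ is the set of perfect matchings in $\PP(\n)$.
\end{itemize}
We identify a partition with the permutation whose cycles are its blocks, each traversed in increasing order. Then $\K(\n)\subseteq\PP(\n)\subseteq\D(\n)$, and $\K(\n)$ consists of the involutions in $\D(\n)$. After elements have been inserted or deleted, the ground set is tacitly renumbered in increasing order.

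An element $i$ is an \emph{excedance} of $\sigma$ if $\sigma(i)>i$, and a \emph{drop} if $\sigma(i)<i$. The numbers of excedances, drops and cycles are $\exc(\sigma)$, $\drop(\sigma)$ and $\cyc(\sigma)$. The number of blocks of a partition $\pi$ is $\bl(\pi)$. For a matching $M$, we write $\rc(M)$ for the number of pairs of arcs $(i,j)$, $(k,l)$ of $M$ with $i<k<j<l$.

\section{Linearization coefficients of arbitrary orthogonal polynomials}

In this section $b_n$ and $\lambda_n$ are given by \eqref{master}, where $u_i$, $v_i$, $w_{ij}$ are indeterminates, called \emph{labels}. Put
\[
\UU_k=\{u_i,v_i:0\le i<k\},\qquad \WW_k=\{w_{ij}:0\le i,j<k\}.
\]
The labels in $\UU_k$ add up to $b_k-b_0$, and those in $\WW_k$ add up to $\lambda_k$. We give the triple $(\cyc,\exc,\drop)$ the values
\begin{equation}\label{deg}
(0,1,0)\ \text{on } u_i,\qquad (0,0,1)\ \text{on } v_i,\qquad (\delta_{i,j},1,1)\ \text{on } w_{ij},
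\end{equation}
and we put $\rc(w_{ii})=i$. These statistics extend additively to monomials, and to pairs consisting of a label and a derangement. In this section $\rc$ is applied only to matchings and to the labels $w_{ii}$.

\subsection{Contraction into a box}
Suppose that one box consists of a single element $z$, and that $C$ is a box next to it, on either side, with $k\ge0$ elements. Call these elements $c_0,\ldots,c_{k-1}$ in order of increasing distance from $z$. Let $E$ be the set of inhomogeneous derangements for these boxes. Let $E_j$ be the corresponding set when $\{z\}$ and $C$ are replaced by one box of size $j$.

The \emph{contraction of $z$ into $C$} is defined for $\sigma\in E$ as follows.
\begin{enumerate}
\item If neither $\sigma^{-1}(z)$ nor $\sigma(z)$ is in $C$, add $z$ to $C$. There is no label.
\item If exactly one of them is in $C$, say $c_i$, delete $z$ from its cycle. The label is $u_i$ if the arrow of $\sigma$ between $z$ and $c_i$ points to the right, and $v_i$ otherwise.
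\item If $\sigma^{-1}(z)=c_i$ and $\sigma(z)=c_j$, delete $c_i$ and $z$ from their cycle. The label is $w_{ij}$.
\end{enumerate}
Without the labels, this is the decomposition used for the Meixner polynomials in \cite[Lemma~5.1]{IKZ}.

\begin{lem}\label{contract}
Contraction is a bijection
\[
E\longrightarrow E_{k+1}\cup(\UU_k\times E_k)\cup(\WW_k\times E_{k-1})
\]
which preserves $\cyc$, $\exc$ and $\drop$. It sends the matchings onto the matchings with no label or with a label $w_{ii}$, and on these it preserves $\rc$.
\end{lem}

\begin{proof}
An arrow created by a deletion joins $C$ to its complement, so the result is inhomogeneous. The inverse map is as follows. In case (1), detach the element of the box in the position of $z$. In case (2), insert $z$ in the cycle of $c_i$, just before or just after $c_i$, as the label dictates. In case (3), add to $C$ a new element in the position that makes it $c_i$. Then form the cycle $(c_i\ z)$ if $i=j$, and insert $c_i,z$ just before $c_j$ in its cycle if $i\ne j$.

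A cycle disappears exactly when the label is $w_{ii}$. An element outside the interval $C\cup\{z\}$ lies on the same side of all elements of this interval. Hence the only arrows lost in the count of excedances and drops are those between $z$ and $C$, in agreement with \eqref{deg}.

A derangement is a matching if and only if $\cyc=\exc=\drop$. For every derangement and every label, $\cyc$ is at most $\exc$ and at most $\drop$. This identifies the image of the matchings. Finally, an arc between $z$ and $c_i$ crosses the $i$ arcs at $c_0,\ldots,c_{i-1}$ and no others.
\end{proof}

\subsection{The weight of a derangement}
Let $m\ge2$ and let all boxes be nonempty. Call $A$ the smaller of $S_1$ and $S_2$, with $A=S_1$ if the sizes are equal, and call $B$ the other one. Write
\[
|A|=r+1,\qquad |B|=s,\qquad t=r+s,\qquad\text{so that } r<s.
\]
Let $\D[a,a']$ be the set of inhomogeneous derangements when the sizes of $A$ and $B$ are changed to $a$ and $a'$, while the order of the boxes and all other sizes are kept. For different pairs $(a,a')$ we regard these sets as disjoint. Thus $\D(\n)=\D[r+1,s]$.

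For $0\le a\le r$, consider the derangements with $|A|=a$, $|B|=t-a$ and an extra box $\{z\}$ between $A$ and $B$. We can contract $z$ into $A$ or into $B$. By Lemma~\ref{contract}, the inverse of the first contraction followed by the second is a bijection $\Phi\colon\XX\to\YY$, where
\begin{align*}
\XX&=\bigcup_{a=0}^r\Bigl(\D[a+1,t-a]\ \cup\ \UU_a\times\D[a,t-a]\ \cup\ \WW_a\times\D[a-1,t-a]\Bigr),\\
\YY&=\bigcup_{a=0}^r\Bigl(\D[a,t-a+1]\ \cup\ \UU_{t-a}\times\D[a,t-a]\ \cup\ \WW_{t-a}\times\D[a,t-a-1]\Bigr).
\end{align*}

\begin{lem}\label{transfer}
For $\sigma\in\D(\n)$ the sequence $\sigma,\Phi(\sigma),\Phi^2(\sigma),\ldots$ leaves $\XX$. Let $\Theta(\sigma)$ be its first term outside $\XX$. Then $\Theta$ is a bijection from $\D(\n)$ onto
\begin{multline}\label{image}
\D[0,t+1]\ \cup\ \WW_s\times\D[r,s-1]\ \cup\ \bigcup_{a=0}^r(\UU_{t-a}\setminus\UU_a)\times\D[a,t-a]\\
\cup\ \bigcup_{a=0}^{r-1}(\WW_{t-a}\setminus\WW_{a+1})\times\D[a,t-a-1].
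\end{multline}
It preserves $\cyc$, $\exc$ and $\drop$, and on matchings it preserves $\rc$.
\end{lem}

\begin{proof}
Since $\WW_0$ is empty, the third terms in $\XX$ can be written as $\WW_{a+1}\times\D[a,t-a-1]$ with $0\le a<r$. As $r<s$, we have $a+1\le t-a$ for $a\le r$. Hence $\UU_a\subseteq\UU_{t-a}$ and $\WW_{a+1}\subseteq\WW_{t-a}$. It follows that $\XX\setminus\YY=\D[r+1,s]$, and that $\YY\setminus\XX$ is the set \eqref{image}.

The map $\Phi$ is injective and $\sigma$ is not in its image, so the sequence has no repetition. Since $\XX$ is finite, the sequence reaches $\YY\setminus\XX$. The same argument applied to $\Phi^{-1}$ gives the inverse of $\Theta$. By Lemma~\ref{contract}, each step preserves the statistics.
\end{proof}

In words, $\Theta$ pushes the elements of $A$ into $B$ one by one. If a label appears that could also have been produced on the side of $A$, the contraction is undone on that side and the pushing resumes. This way of cancelling the common part of two sets goes back to Garsia and Milne \cite{GM} and Gordon \cite{Gor}.

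\begin{defi}
The empty derangement has weight $1$. For any other inhomogeneous derangement $\sigma$, discard the empty boxes and put
\[
\wt(\sigma)=
\begin{cases}
\wt(\tau)&\text{if }\Theta(\sigma)=\tau\text{ has no label},\\
\ell\cdot\wt(\tau)&\text{if }\Theta(\sigma)=(\ell,\tau).
\end{cases}
\]
\end{defi}

The recursion ends, because each step lowers $N+m$, where $m$ counts the nonempty boxes.

For instance, take the boxes $\{1,2\},\{3,4\},\{5\}$ and the cycle $\sigma=(1\,4\,5\,2\,3)$. We keep the original names of the elements. Contracting $z=2$ into $B=\{3,4\}$ gives $(1\,4\,5\,3)$ with the label $u_0$. This pair lies in $\XX$. Undoing the contraction on the side of $A=\{1\}$ gives $(1\,2\,4\,5\,3)$, and contracting into $B$ now gives $(1\,4\,5\,3)$ with the label $u_1$. This pair is $\Theta(\sigma)$. The next two applications of $\Theta$ produce $w_{01}$ and $w_{00}$. Thus $\wt(\sigma)=u_1w_{01}w_{00}$.

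\begin{thm}\label{main}
Let $b_n$ and $\lambda_n$ be given by \eqref{master}. For all $\n$ we have
\begin{equation}\label{eqmain}
\LL(p_{n_1}\cdots p_{n_m})=\sum_{\sigma\in\D(\n)}\wt(\sigma).
\end{equation}
The monomial $\wt(\sigma)$ has the following properties.
\begin{enumerate}
\item[(i)] It has $\cyc(\sigma)$ factors of the form $w_{ii}$.
\item[(ii)] It has $\exc(\sigma)$ factors of the form $u_i$ or $w_{ij}$, and $\drop(\sigma)$ factors of the form $v_i$ or $w_{ij}$.
\item[(iii)] If $\sigma$ is a matching $M$, then $\wt(\sigma)=w_{i_1i_1}\cdots w_{i_ki_k}$ with $i_1+\cdots+i_k=\rc(M)$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that all $n_j$ are positive, and we use induction on $N+m$. Both sides of \eqref{eqmain} equal $1$ if $m=0$, and both vanish if $m=1$.

Let $m\ge2$ and $R=p_{n_3}\cdots p_{n_m}$. By induction, each set $\D[a,a']$ occurring in \eqref{image} has total weight $\LL(p_ap_{a'}R)$. The labels in $\WW_s$, in $\UU_{t-a}\setminus\UU_a$ and in $\WW_{t-a}\setminus\WW_{a+1}$ add up to $\lambda_s$, $b_{t-a}-b_a$ and $\lambda_{t-a}-\lambda_{a+1}$ respectively. By Lemma~\ref{transfer}, the right side of \eqref{eqmain} is therefore obtained by multiplying the right side of \eqref{tele} by $R$ and applying $\LL$. So it equals $\LL(p_{r+1}p_sR)=I(\n)$.

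Properties (i)--(iii) follow by the same induction from the last assertion of Lemma~\ref{transfer}.
\end{proof}

\subsection{Partitions and matchings}
The simplest way to put a given recurrence in the form \eqref{master} is
\begin{equation}\label{incr}
u_i=b_{i+1}-b_i,\qquad w_{ii}=\lambda_{i+1}-\lambda_i,\qquad v_i=0,\qquad w_{ij}=0\quad(i\neq j).
\end{equation}

\begin{cor}\label{part}
For an arbitrary recurrence \eqref{rec}, with the values \eqref{incr},
\[
I(\n)=\sum_{\pi\in\PP(\n)}\wt(\pi).
\]
Here $\wt(\pi)$ is a product of $\bl(\pi)$ increments $\lambda_{i+1}-\lambda_i$ and $N-2\bl(\pi)$ increments $b_{i+1}-b_i$. If $b_n$ is constant, the sum can be restricted to $\K(\n)$.
\end{cor}

\begin{proof}
By (i) and (ii), the number of factors $v_i$ and $w_{ij}$, $i\ne j$, in $\wt(\sigma)$ is $\drop(\sigma)-\cyc(\sigma)$. It is zero exactly when each cycle has one drop, that is, when $\sigma\in\PP(\n)$. A partition $\pi$ has $\bl(\pi)$ cycles and $N-\bl(\pi)$ excedances, which gives the numbers of factors.
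\end{proof}

\begin{rem}
Corollary~\ref{part} applies, for example, to the Jacobi and Askey--Wilson polynomials. Under Askey's hypothesis each of its terms is nonnegative. The choice $u_i=u$, $v_i=v$, $w_{ii}=\beta uv$ and $w_{ij}=uv$ for $i\ne j$ turns \eqref{eqmain} into \eqref{sheffer}. If $w_{ii}=q^i$ and all other labels vanish, then (iii) gives the theorem of \cite{ISV}. The associated Laguerre polynomials, with $b_n=b_0+2n$ and $\lambda_n=(n+c)(n+c+\alpha)$ for $n\geq1$, correspond to $u_i=v_i=1$ and $w_{ij}=(1+c\,\delta_{i,0})(1+(c+\alpha)\delta_{j,0})$.
\end{rem}

The weights in \eqref{sheffer} and \eqref{ksz} depend on the permutation alone, whereas $\wt(\sigma)$ also depends on the boxes. In the generality of Theorem~\ref{main} this is unavoidable.

\begin{prop}\label{nogo}
There is no map $\omega$ from the derangements of $\{1,2,3,4\}$ to monomials in the labels such that $I(\n)=\sum_{\sigma\in\D(\n)}\omega(\sigma)$ holds for each of $\n=(1,1,1,1)$, $(2,2)$ and $(1,2,1)$.
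\end{prop}

\begin{proof}
From $p_1^2=p_2+(b_1-b_0)p_1+\lambda_1$ we get
\begin{gather*}
I(2,2)=I(1,2,1)=w_{00}(w_{00}+w_{01}+w_{10}+w_{11}),\\
I(1,1,1,1)=I(2,2)+w_{00}^2+w_{00}(u_0+v_0)^2.
\end{gather*}
So each of $w_{00}w_{01}$ and $w_{00}w_{11}$ would be the weight of exactly one derangement, and both derangements would lie in $\D(2,2)\cap\D(1,2,1)$. This intersection contains only $(1\,3)(2\,4)$.
\end{proof}

\section{Linearization coefficients of Al-Salam--Chihara polynomials}

In this section
\begin{equation}\label{asc}
b_n=b_0+(qu+v)[n],\qquad \lambda_n=[n]\bigl(\gamma+uv[n]\bigr),
\end{equation}
where $\gamma,u,v,q$ are indeterminates. The Al-Salam--Chihara polynomials $Q_n(x/2;t_1,t_2\,|\,q)$ have $b_n=(t_1+t_2)q^n$ and $\lambda_n=(1-q^n)(1-t_1t_2q^{n-1})$. For $q\ne0$ they are the case
\[
qu=(q-1)t_1,\qquad v=(q-1)t_2,\qquad \gamma=(1-q)(1-t_1t_2/q)
\]
of \eqref{asc}. Thus no relation is imposed on $t_1$ and $t_2$.

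\subsection{Crossings of marked derangements}
A \emph{marked derangement} is a pair $(\sigma,\CC)$, where $\sigma\in\D(\n)$ and $\CC$ is a set of cycles of $\sigma$. An \emph{element} is called marked if its cycle belongs to $\CC$ and it lies in the last box visited by that cycle. Both neighbours of a marked element in its cycle lie in earlier boxes, so a marked element is a drop.

For a marked element $i$, let $i^+$ be the first term of $\sigma(i),\sigma^2(i),\ldots$ which is at least $i$. It is a marked element in the box of $i$, and $i^+=i$ exactly when $i$ is the maximum of its cycle.

\begin{defi}\label{linked}
Two drops $i<j$ are \emph{linked} if at least one of the following holds:
\begin{itemize}
\item $i$ is unmarked and $\sigma(i)<\sigma(j)<i$;
\item $i$ is unmarked, $j$ is marked, and they lie in the same box;
\item $i$ and $j$ are marked and $j<i^+$.
\end{itemize}
An \emph{upper crossing} is a pair $(i,j)$ with $i<j\le\sigma(i)<\sigma(j)$. Let $\rc(\sigma,\CC)$ be the number of upper crossings plus the number of linked pairs.
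\end{defi}

Observe that $\rc(\sigma,\emptyset)$ is the crossing number $\rc(\sigma)$ of Corteel \cite{Cor}, which appears in \eqref{ksz}. We give $(\sigma,\CC)$ the weight
\begin{equation}\label{W}
W(\sigma,\CC)=\gamma^{|\CC|}\,u^{\exc(\sigma)-|\CC|}\,v^{\drop(\sigma)-|\CC|}\,q^{\rc(\sigma,\CC)}.
\end{equation}
For $\n=(2,2)$ the weights are listed below. Their sum is $\lambda_1\lambda_2$.
\[
\begin{array}{c|ccc}
\sigma&|\CC|=0&|\CC|=1&|\CC|=2\\ \hline
(1\,4)(2\,3)&u^2v^2&(1+q)\gamma uv&\gamma^2\\
(1\,3)(2\,4)&q^2u^2v^2&(q+q^2)\gamma uv&q\gamma^2\\
(1\,3\,2\,4)&qu^2v^2&q\gamma uv&\\
(1\,4\,2\,3)&qu^2v^2&\gamma uv&
\end{array}
\]

\subsection{The linearization formula}
Put
\[
\rho_k(n,h)=\qb nk\qb hk[k]!,\qquad g_e=\prod_{i=0}^{e-1}\bigl(\gamma+uv[i]\bigr),\qquad \theta_{kl}=q^{(k-l)(k-l+1)/2}u^kv^l,
\]
with $\rho_k=0$ for $k<0$. We need the following product formula, whose proof is given in Section~6.

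\begin{lem}\label{product}
For the polynomials defined by \eqref{asc} and all $n,h\ge0$,
\[
p_np_h=\sum_{e,k,l\ge0}g_e\,\theta_{kl}\,\rho_e(n,h)\,\rho_k(n-e,h-e)\,\rho_l(n-e,h-e)\;p_{n+h-2e-k-l}.
\]
\end{lem}

\begin{thm}\label{thmasc}
For the polynomials defined by \eqref{asc} and all $\n$,
\begin{equation}\label{eqasc}
\LL(p_{n_1}\cdots p_{n_m})=\sum_{(\sigma,\CC)}\gamma^{|\CC|}\,u^{\exc(\sigma)-|\CC|}\,v^{\drop(\sigma)-|\CC|}\,q^{\rc(\sigma,\CC)},
\end{equation}
where $\sigma$ runs over $\D(\n)$ and $\CC$ over all sets of cycles of $\sigma$.
\end{thm}

\begin{proof}
We build $(\sigma,\CC)$ from left to right, as in Viennot's method of histories \cite{Vie}, but we add a whole box at each step.

Let $\Omega$ be the union of the first few boxes. A \emph{configuration} on $\Omega$ is a directed graph on $\Omega$ with no arrow inside a box, whose components are paths and cycles, together with a marking of some of the cycles. An isolated point counts as a path. The \emph{height} is the number of paths, which is the number of points minus the number of arrows. A marked derangement restricts to a configuration on each $\Omega$. The marked derangements themselves are the configurations of height $0$ on $\{1,\ldots,N\}$.

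Distribute the weight \eqref{W} over the elements as follows.
\begin{itemize}
\item An element $i$ receives $u$ if $\sigma^{-1}(i)<i$, and $v$ if $\sigma(i)<i$. At the maximum of a marked cycle, $uv$ is replaced by $\gamma$.
\item An upper crossing $(i,j)$ gives a factor $q$ to $\sigma(i)$.
\item A linked pair $i<j$ gives a factor $q$ to $i$.
\end{itemize}
The factors received by a box can be read from the restriction to that box and the earlier ones, since all missing images and preimages lie further to the right. Thus every extension of a configuration by one box has a weight.

Fix a configuration of height $h$ on $\Omega$, and let the next box $S$ have $n$ elements. A cycle created by an extension passes alternately through elements of $S$ and paths in $\Omega$. Hence an extension is specified uniquely by the following choices.
\begin{enumerate}
\item[(a)] The set $M\subseteq S$ of marked elements, the set $X\subseteq S\setminus M$ of unmarked elements with a preimage in $\Omega$, and the set $Y\subseteq S\setminus M$ of unmarked elements with an image in $\Omega$. Let their sizes be $e$, $k$ and $l$.
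\item[(b)] The preimages of the elements of $M\cup X$. They are the last points of distinct paths.
\item[(c)] The images of the elements of $M$. They are the first points, in any order, of the $e$ paths assigned to $M$ in (b).
\item[(d)] The images of the elements of $Y$. They are the first points of distinct paths among the other $h-e$ paths.
\end{enumerate}
The new height is $h+n-2e-k-l$. We sum the weights for fixed $e,k,l$. The unmarked elements receive $u^kv^l$, apart from powers of $q$.

Make the choices (b) from left to right. The element $i$ receives $q$ for each $j$ with $\sigma^{-1}(i)<j\le i<\sigma(j)$. Such a $j$ in $\Omega$ is a last point which is still unused and exceeds the point chosen for $i$. These factors sum to $[h][h-1]\cdots[h-e-k+1]$.

The choice (c) amounts to a permutation of $M$, namely the first return map of $\sigma$ to $M$. Since $\Omega$ precedes $S$, this permutation determines $i^+$. Build it by inserting the elements of $M$ in decreasing order. If $i$ has $d$ larger elements in $M$, then either $i$ starts a new cycle and receives $\gamma$, or it is placed just before one of these $d$ elements. In the second case that element is $i^+$, and $i$ receives $uv$ times one of $1,q,\ldots,q^{d-1}$, each value occurring once. So (c) contributes $g_e$.

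Make the choices (d) from left to right. An element $i\in Y$ is linked to every $j>i$ in $M$, and to every $j>i$ outside $M$ with $\sigma(i)<\sigma(j)<i$. If in the latter case $\sigma(j)\in\Omega$, then $\sigma(j)$ is an unused first point of one of the $h-e$ paths, and it exceeds $\sigma(i)$. These factors sum to $[h-e]\cdots[h-e-l+1]$.

None of these three sums depends on the earlier choices. The remaining factors $q$ depend only on (a). They correspond to the following pairs $(a,a')$ in $S$:
\begin{align*}
&a\le a',\quad a\notin M\cup Y,\quad a'\in M\cup X&&\text{(left over from (b))},\\
&a<a',\quad a\in Y,\quad a'\in M&&\text{(left over from (d))},\\
&a<a',\quad a\notin M\cup X,\quad a'\in Y&&\text{(left over from (d))}.
\end{align*}
Those with $a'\in M$ are exactly the pairs $a<a'$ with $a\notin M$ and $a'\in M$. Summing over $M$, they give $\qb ne$. To count the others, number the elements of $S\setminus M$ as $1,\ldots,n-e$. We obtain
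\[
\sum_{a'\in X}a'-|\{(a,a')\in Y\times X:a\le a'\}|+\sum_{a'\in Y}(a'-1)-|\{(a,a')\in X\times Y:a<a'\}|.
\]
The two subtracted numbers add up to $kl$. The sum over $X$ and $Y$ is therefore
\[
q^{\binom{k+1}2+\binom l2-kl}\qb{n-e}k\qb{n-e}l=q^{(k-l)(k-l+1)/2}\qb{n-e}k\qb{n-e}l .
\]
The product of all contributions is $g_e\theta_{kl}\,\rho_e(n,h)\rho_k(n-e,h-e)\rho_l(n-e,h-e)$. By Lemma~\ref{product}, the extensions of height $h'$ thus have total weight $C(n,h;h')$. Now \eqref{eqasc} follows from \eqref{chain}.
\end{proof}

The recurrence \eqref{pz} is the case $u=yq^\alpha$, $v=1$, $\gamma=y[\alpha]$ of \eqref{asc}. This gives an answer to the problem of Pan and Zeng \cite[\S4]{PZ}.

\begin{cor}\label{corpz}
The linearization coefficients of the $(q,y)$-Laguerre polynomials \eqref{pz} are
\[
I(\n)=\sum_{\sigma\in\D(\n)}y^{\exc(\sigma)}\sum_{\CC}[\alpha]^{|\CC|}\,q^{\rc(\sigma,\CC)+\alpha(\exc(\sigma)-|\CC|)}.
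\]
For each $\sigma$ the inner sum equals $q^{\rc(\sigma)}$ when $\alpha=0$, and $(\alpha+1)^{\cyc(\sigma)}$ when $q=1$.
\end{cor}

If $\alpha$ is a nonnegative integer, one may colour the cycles with $0,1,\ldots,\alpha$, as is done for the polynomials themselves in \cite{PZ}. Colour $0$ means unmarked, and a colour $c\ge1$ selects the term $q^{c-1}$ of $[\alpha]$. Each coloured derangement then contributes one monomial in $y$ and $q$.

\begin{rem}
The earlier interpretations are recovered term by term.
\begin{itemize}
\item For $\gamma=0$, $u=y$ and $v=1$, formula \eqref{eqasc} is \eqref{ksz}.
\item For $q=1$ and $\gamma=(\beta-1)uv$, summing over $\CC$ gives \eqref{sheffer}.
\item For $v=0$ only the partitions $\pi\in\PP(\n)$ with all blocks marked survive, and they have no linked pairs. The weight is $\gamma^{\bl(\pi)}(qu)^{N-2\bl(\pi)}q^{\rc(\pi)}$, where $\rc(\pi)$ counts the crossings of the arcs joining successive elements of blocks. This is the $q$-Charlier formula of \cite{Ans}.
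\item For $u=v=0$ we get the $q$-Hermite formula of \cite{ISV}.
\end{itemize}
At $q=1$ the last two cases give the Charlier and Hermite formulas. The proof did not use the symmetry of the right side of \eqref{eqasc} in $n_1,\ldots,n_m$, which is the longest step in the treatment of the $q$-Charlier case in \cite{IKZ} and of the $q$-Laguerre case in \cite{KSZ}. Here the symmetry is a consequence.
\end{rem}

\section{Linearization coefficients of associated Hermite polynomials}

The associated Hermite polynomials have $b_n=0$ and $\lambda_n=c+n-1$ for $n\ge1$. Markett \cite[Theorem 3.1]{Mar} linearized the product of two of them. In the form given by Drake \cite[\S2]{Dra}, the coefficient of $p_{r+s}$ in $p_{k+r}p_{k+s}$, for $k,r,s\ge0$, is
\begin{equation}\label{markett}
C(k+r,k+s;r+s)=k!\sum_{j=0}^k\binom rj\binom sj\frac{(c+r+s)_{k-j}}{(k-j)!},
\end{equation}
and the coefficients not of this form vanish.

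An arc $(i,j)$ of a matching has a \emph{right crossing} if there is an arc $(i',j')$ with $i<i'<j<j'$. Drake \cite[\S2]{Dra} conjectured that, for $n_1\le\cdots\le n_m$, the integral $I(\n)$ is the generating function of $\K(\n)$ in which the arcs without a right crossing have weight $c$ and the other arcs have weight $1$. This is false.

\begin{prop}
For $\n=(4,4,4)$ we have $I(\n)=(c)_4\,(c^2+17c+54)$, whereas the conjectured generating function equals $(c)_4\,(c^2+11c+60)$.
\end{prop}

\begin{proof}
By \eqref{markett}, $C(4,4;4)=(c+4)(c+5)+8(c+4)+2$. Together with $\LL(p_4^2)=(c)_4$ this gives the first value.

Build a matching from left to right. An arc has no right crossing exactly when its right end is joined to the nearest left end that is still unmatched. Hence the last box contributes $(c)_4$. The middle box has two left ends and two right ends. Its first right end has $4$ possible partners and its second has $3$. The nearest unmatched left end is among these partners if and only if no left end of the middle box comes earlier. The six arrangements of the middle box therefore contribute
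\[
(c+3)(c+2)+2\cdot3(c+3)+3\cdot12=c^2+11c+60.\qedhere
\]
\end{proof}

Corollary~\ref{part} already gives a correct weighting of $\K(\n)$: put $w_{00}=c$ and $w_{ii}=1$ for $i\ge1$. There is also one in closed form.

Let $M\in\K(\n)$ and let $S$ be a box. An arc is \emph{open at $S$} if its left end precedes $S$ and its right end does not. Let $d(S)$ be the largest $d$ with two properties: the first $d$ elements of $S$ are right ends, and the $d$ arcs open at $S$ with the largest left ends all end in $S$. An arc ending in $S$ is \emph{special} if its right end is among the first $d(S)$ elements of $S$, and its left end is smaller than the left ends of all arcs that end before it in $S$. Let $\spe(M)$ be the number of special arcs. When all boxes have size one, the special arcs are those without a right crossing.

\begin{thm}
For the associated Hermite polynomials and all $\n$, in any order,
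\[
I(\n)=\sum_{M\in\K(\n)}c^{\spe(M)}.
\]
\end{thm}

\begin{proof}
Suppose that $|S|=k+r$, that $k+s$ arcs are open at $S$, and that $k$ of them end in $S$. Then $r+s$ arcs are open at the next box. By \eqref{chain}, it is enough to show that the total weight of the choices made in $S$ is \eqref{markett}.

First choose the $k$ right ends and the $k$ arcs. This determines $d=d(S)$. The number of choices with $d\ge e$ is $\binom{k-e+r}{r}\binom{k-e+s}{s}$, for $0\le e\le k$. Next assign the arcs to the right ends. An assignment is encoded by recording, for each $j\le k$, the rank of the left end of the $j$th arc among the left ends of the first $j$ arcs. The $j$th arc is special when $j\le d$ and this rank is the lowest. So the $k!$ assignments have total weight
\[
(c)_d\,\frac{k!}{d!}=k!\sum_{e=0}^d\frac{(c-1)_e}{e!}.
\]
The total weight of all choices is thus $k!$ times the coefficient of $z^k$ in
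\[
(1-z)^{1-c}\,{}_2F_1(r+1,s+1;1;z)=(1-z)^{-c-r-s}\,{}_2F_1(-r,-s;1;z),
\]
where we used Euler's transformation. Expanding the right side gives \eqref{markett}.
\end{proof}

\begin{rem}
We have closed forms only for the families of Sections 4 and 5. For other families, such as the Askey--Wilson polynomials, we have only the recursive weight of Section~3.
\end{rem}

\section{Proof of Lemma~\ref{product}: the product formula}

A different double sum for the coefficients $C(n,h;h')$ was derived in \cite[Theorem~1]{KSZ} from the Askey--Wilson integral. We obtain the form needed here directly from Lemma~\ref{wave}. Since $b_0$ cancels in \eqref{eqwave}, we omit it from that equation. Put
\begin{align*}
F_0(n,h)&=\sum_{k,l\ge0}\theta_{kl}\,\rho_k(n,h)\rho_l(n,h)\,p_{n+h-k-l},\\
F(n,h)&=\sum_{e\ge0}g_e\,\rho_e(n,h)\,F_0(n-e,h-e).
\end{align*}
We must show that $F(n,h)=p_np_h$. Clearly $F(0,h)=p_h$, so it remains to verify \eqref{eqwave}. No property of the $p_j$ is used in this verification.

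\subsection{The equation for $F_0$}
We claim that
\begin{equation}\label{sym}
F_0(n+1,h)+(qu+v)[n]F_0(n,h)+uv[n]^2F_0(n-1,h)
\end{equation}
is symmetric in $n$ and $h$. As $F_0$ is itself symmetric, this means that $F_0$ satisfies \eqref{eqwave} with the coefficients \eqref{asc} taken at $\gamma=0$.

Write $\rho_k=\rho_k(n,h)$. The definitions and the $q$-Pascal rule give
\begin{gather*}
\rho_k(n+1,h)=q^k\rho_k+[h-k+1]\rho_{k-1},\qquad [n]\rho_{k-1}(n-1,h)=[n-k+1]\rho_{k-1},\\
qu\,\theta_{k-1,l}=q^{l-k+1}\theta_{kl},\qquad v\,\theta_{k,l-1}=q^{k-l+1}\theta_{kl},\qquad uv\,\theta_{k-1,l-1}=\theta_{kl}.
\end{gather*}
We also have $q^{k-1}[h-k+1]=[h]-[k-1]$. Hence \eqref{sym} equals $\sum_{k,l}\theta_{kl}\,\varepsilon_{kl}\,p_{n+h+1-k-l}$, where
\begin{align*}
\varepsilon_{kl}={}&q^{k+l}\rho_k\rho_l+q^{l-k+1}\bigl([n]+[h]-[k-1]\bigr)\rho_{k-1}\rho_l\\
&+q^{k-l+1}\bigl([n]+[h]-[l-1]\bigr)\rho_k\rho_{l-1}\\
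&+\bigl([h-k+1][h-l+1]+[n-k+1][n-l+1]\bigr)\rho_{k-1}\rho_{l-1}.
\end{align*}
Each of the four terms is symmetric in $n$ and $h$, which proves the claim.

\subsection{The equation for $F$}
Let $f(t,s)=\sum_{n,h}F(n,h)\,t^ns^h/([n]!\,[h]!)$, and define $f_0$ from $F_0$ in the same way. The definition of $F$ says that
\[
f(t,s)=g(ts)f_0(t,s),\qquad\text{where}\quad g(z)=\sum_{e\ge0}g_e\frac{z^e}{[e]!}.
\]
Let $\partial_t$ be the $q$-derivative, $\partial_t\phi(t)=(\phi(t)-\phi(qt))/((1-q)t)$, and put
\[
T_t^\gamma=(1+qut)(1+vt)\,\partial_t+(\gamma+uv)\,t.
\]
This operator replaces the coefficient $\phi_n$ of $t^n/[n]!$ in a series by
\[
\phi_{n+1}+(qu+v)[n]\phi_n+[n](\gamma+uv[n])\phi_{n-1}.
\]
So \eqref{eqwave} reads $T_t^\gamma f=T_s^\gamma f$, and we have just shown that $T_t^0f_0=T_s^0f_0$.

Write $z=ts$ and $g'=\partial_zg$. The relation $g_{e+1}=(\gamma+uv[e])g_e$ gives $\gamma g(z)=(1-uvz)g'(z)$. Moreover $g(z)-g(qz)=(1-q)zg'(z)$. The $q$-Leibniz rule gives $\partial_tf=g(qz)\,\partial_tf_0+sg'(z)f_0$. Therefore
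\begin{align*}
T_t^\gamma f-g(qz)\,T_t^0f_0
&=\Bigl(s(1+qut)(1+vt)g'(z)+\gamma t\,g(z)+uvt\bigl(g(z)-g(qz)\bigr)\Bigr)f_0\\
&=\bigl(s+t+(qu+v)z\bigr)\,g'(z)f_0 .
\end{align*}
The factor in front of $f_0$ is symmetric in $t$ and $s$, so the same expression is obtained for $T_s^\gamma f-g(qz)T_s^0f_0$. Hence $T_t^\gamma f=T_s^\gamma f$, and Lemma~\ref{product} follows from Lemma~\ref{wave}. \qed

\end{document}
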